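\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\pr}{\mathrm{pr}}

\title[Congruences along every slope]{Congruences for $L$-functions of additive exponential sums along every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blache's congruence describes the $L$-function of an additive exponential sum along its lowest possible slope. We extend it to every slope, first with explicit matrices, then to arbitrary $p$-adic precision and with no condition on the polynomial. For generic polynomials of degree $d$ in $n$ variables and large $p$, we show that the explicit congruences are all non-trivial, and this determines the generic Newton polygon.
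\end{abstract}

\maketitle

\section*{Introduction}

Manin \cite{ma} showed that the numerator of the zeta function of a curve over $\F_q$, $q=p^m$, is congruent modulo $p$ to $\det(I-TA^{\tau^{m-1}}\cdots A)$, where $\tau$ is the Frobenius and $A$ is a Hasse--Witt matrix. Only the reciprocal roots of valuation zero are visible in this way. Blache \cite[Theorem 1]{bl} found the analogue for additive exponential sums on affine space. It describes the reciprocal zeros and poles whose valuation is the least possible one, the $p$-density $\delta$. In this paper we treat all valuations.

Fix a non-trivial additive character $\psi$ of $\F_p$ and a finite set $D\subset\N^n\setminus\{0\}$, not contained in a coordinate hyperplane. For $f=\sum_{u\in D}a_ux^u$ over $\F_q$, put
$$L(f;T)=\exp\Big(\sum_{s\geq1}\frac{T^s}{s}\sum_{x\in\F_{q^s}^n}\psi(\mathrm{Tr}_{\F_{q^s}/\F_p}f(x))\Big).$$
Let $\pi$ satisfy $\pi^{p-1}=-p$ and $\psi(1)\equiv1+\pi \bmod \pi^2$, and fix compatible rational powers of $\pi$. Dwork's theory attaches to $f$ a Fredholm determinant $C(f;T)$. If $f_J$ is the restriction of $f$ to the variables indexed by $J\subset\{1,\dots,n\}$, then
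\begin{equation}\label{trace}
L(f;T)=\prod_J\prod_{r=0}^{\#J}C(f_J;q^{n-r}T)^{e(J,r)},\qquad e(J,r)=(-1)^{r+1}\binom{\#J}{r}.
\end{equation}

For $v\in\Z^n$, let $w(v)\in\N\cup\{\infty\}$ be the least number of elements of $D$, repetitions allowed, whose sum is $v$. A \emph{pair} $(S,\sigma)$ is a finite set $S\subset\N_{>0}^n$ together with a permutation of it. Its weight is $w(S,\sigma)=\sum_{i\in S}w(pi-\sigma(i))$. Let $\Pi$ be the lower convex hull of the points $(\#S,w(S,\sigma)/(p-1))$. Its first slope is $\delta$. For $\lambda\in\Q$ put
$$g(\lambda)=\min_{(S,\sigma)}\big(w(S,\sigma)-(p-1)\lambda\,\#S\big).$$
From the pairs attaining this minimum we build, in Definition \ref{matrices}, two finite square matrices depending only on $D,p,\lambda$. The first, $E=E_\lambda$, is diagonal with entries $0$ and $1$. The second, $M=M_\lambda$, has its entries in $\F_p[a_u:u\in D]$. We set
$$\Delta_\lambda(f;T)=\det\begin{pmatrix}E&&&-TM^{\tau^{m-1}}\\-M&E\\&\ddots&\ddots\\&&-M^{\tau^{m-2}}&E\end{pmatrix},$$
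to be read as $\det(E-TM)$ when $m=1$. When $E=I$, this is Manin's determinant.

\begin{thm}\label{explicit}
For all $\lambda$, $q$ and $f$, the following series has integral coefficients, and modulo the maximal ideal
$$\pi^{-mg(\lambda)}C(f;\pi^{-m(p-1)\lambda}T)\equiv\Delta_\lambda(f;T).$$
Thus the $q$-adic Newton polygon of $C(f;T)$ lies above $\Pi$, and it meets the supporting line of slope $\lambda$ if and only if $\Delta_\lambda(f;T)\neq0$.

Let $g_J$ be the function $g$ for the variables in $J$, and $g_L=\sum_{J,r}e(J,r)g_J(\lambda-n+r)$. If the denominator on the right is non-zero, then for the Gauss norm
$$\pi^{-mg_L}L(f;\pi^{-m(p-1)\lambda}T)\equiv\prod_{J,r}\Delta_{\lambda-n+r}\big(f_J;(-1)^{m(n-r)}T\big)^{e(J,r)}.$$
\end{thm}

Blache's theorem is the case $\lambda=\delta$ (Remark \ref{first}). One would like $\Delta_\lambda$ to be generically non-zero for all $D$ and $\lambda$. This is false, already for $D=\{7,13\}$ and arbitrarily large $p$ (Proposition \ref{binomial}). That example also disproves a conjecture of Zhang \cite[Conjecture 1.5]{zha}.

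Nevertheless a congruence of Manin's shape always exists, and to any precision. Write $L(f;T)=\prod(1-\alpha T)^{\pm1}$, and define its normalized slope $\lambda$ factor
$$L_\lambda(f;T)=\prod_{v_q(\alpha)=\lambda}(1-\pi^{-m(p-1)\lambda}\alpha T)^{\pm1}.$$
Let $\cO=\Z_p[\pi^{1/b}]$, where $b$ is the denominator of $(p-1)\lambda$. Let $\Gamma$ be the family of Teichm\"uller lifts of the $a_u$.

\begin{thm}\label{all}
For every $\lambda\in\Q$ and $e\geq1$, there are square matrices $M_+,M_-$, whose entries are polynomials over $\cO$ in $\#D$ variables, such that for every $q=p^m$ and every $f$ over $\F_q$ with exponents in $D$,
$$L_\lambda(f;T)\equiv\frac{\det\big(I-TM_+(\Gamma)^{\tau^{m-1}}\cdots M_+(\Gamma)\big)}{\det\big(I-TM_-(\Gamma)^{\tau^{m-1}}\cdots M_-(\Gamma)\big)}\mod p^e.$$
\end{thm}

No non-degeneracy or ordinarity is assumed, and the same matrices serve on all Newton strata. They come from an elimination procedure, and we have no closed form for them. For the family of all polynomials of a given degree, the explicit congruence is already optimal along every slope when $p$ is large.

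\begin{thm}\label{complete}
Let $n\geq1$, $d\geq3$, and $D=\{u\in\N^n:0<|u|\leq d\}$. Assume that $p$ is large enough in terms of $n$ and $d$. Then for each $\lambda$ we have $\Delta_\lambda(f;T)\neq0$ on a dense open set of polynomials $f$. Define
$$\sum_kh_kX^k=(X+\dots+X^{d-1})^n,\qquad t_k=\sum_{\substack{l<k\\pl\equiv k\ (d)}}h_l-\sum_{\substack{l<k\\l\equiv k\ (d)}}h_l.$$
The generic Newton polygon of $L(f;T)^{(-1)^{n+1}}$ has, for $n\leq k\leq n(d-1)$, the slopes
$$\frac1{p-1}\Big\lfloor\frac{(p-1)k}d\Big\rfloor\quad(t_k\text{ times}),\qquad\frac1{p-1}\Big\lceil\frac{(p-1)k}d\Big\rceil\quad(h_k-t_k\text{ times}).$$
\end{thm}

The proof gives no explicit bound for $p$. We do not know whether the first assertion holds for all $p\nmid d$.

Theorem \ref{complete} is known for $n=1$, by Zhu \cite{zhu} and, for $p\geq3d$, by Blache and F\'erard \cite{bf}. It is also known for $p\equiv1\bmod d$, where the polygon is the Hodge polygon \cite{as,wa1}. Lower bounds like $\Pi$ occur in these one-variable works and in \cite{zha}. They also occur in Ren's papers on triangles and parallelotopes \cite{re1,re2}, where contact with the generic polygon is studied at particular points. Rectangles are treated in \cite{zhu2}, and for general polytopes the slopes below $1$ are found up to $O(1/p)$ in \cite{re3}.

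Theorem \ref{explicit} is a semilinear counterpart of a result of Akian, Bapat and Gaubert on matrix pencils \cite{abg}. Congruences to higher precision are known when suitable Hasse--Witt matrices are invertible \cite{vl,bv}. Theorem \ref{all} is closer in spirit to the stratum by stratum study of pure slope parts by Katz \cite{ka2} and Wan \cite{wa2}.

Section \ref{s1} sets up the determinants, and Section \ref{s2} studies minimal pairs. We prove Theorems \ref{explicit} and \ref{all} in Section \ref{s3}, and Theorem \ref{complete} in Section \ref{s4}.

\section{Dwork's trace formula}\label{s1}

\subsection{The Fredholm determinants}
Write $|v|$ for the sum of the coordinates of $v$, and $d=\max_D|u|$. Let $\AH(X)=\sum\beta_rX^r\in\Z_p[[X]]$ be the Artin--Hasse series, so that $\beta_r=1/r!$ for $r<p$. Choose $\gamma\equiv\pi\bmod\pi^2$ with $\AH(\gamma)=\psi(1)$, and put
$$\prod_{u\in D}\AH(\gamma\Gamma_ux^u)=\sum_vb_vx^v,\qquad B=(b_{pi-j})_{i,j\in\N_{>0}^n}.$$
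We have $v_\pi(b_v)\geq w(v)\geq|v|/d$. When $w(v)$ is finite, $\pi^{-w(v)}b_v$ reduces to
$$H_v=\sum\prod_{u\in D}\beta_{r_u}a_u^{r_u},$$
the sum being over the $r\in\N^D$ with $\sum r_uu=v$ and $|r|=w(v)$.

Multiplying the $(i,j)$ entry of $B$ by $\pi^{\lceil|j|/d\rceil-\lceil|i|/d\rceil}$ gives a conjugate matrix $B'$. Its row $i$ has valuation at least $\lceil p|i|/d\rceil-\lceil|i|/d\rceil$, which tends to infinity. Hence
$$C(f;T)=\det(I-TB^{\tau^{m-1}}\cdots B)$$
is an entire function. For $n=0$ it is $1-T$. Formula \eqref{trace} is Dwork's trace formula in the form of \cite[Lemma 1.5 (iii)]{bl}, which holds for any splitting function.

\subsection{Cyclic determinants}
For a commutative ring $R$ with an automorphism $\tau$, let $R[F^{\pm1}]$ be the ring of skew Laurent polynomials, with $Fc^\tau=cF$. Suppose $\tau^m=1$. This ring acts on the free $R$-module with basis $(\mathbf e_t)_{t\in\Z}$ by the $R$-linear maps $c:\mathbf e_t\mapsto c^{\tau^t}\mathbf e_t$ and $F:\mathbf e_t\mapsto\mathbf e_{t+1}$. The action commutes with $T:\mathbf e_t\mapsto\mathbf e_{t+m}$, and the module has rank $m$ over $R[T^{\pm1}]$.

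A square matrix $P$ over $R[F^{\pm1}]$ thus has a determinant $\cN(P)\in R[T^{\pm1}]$, and $\cN$ is multiplicative. We have
$$\Delta_\lambda=\cN(E_\lambda-FM_\lambda),\qquad\cN(I-FU)=\det(I-TU^{\tau^{m-1}}\cdots U).$$

\begin{lemma}\label{norm}
{\rm(i)} If $P=1+Fc_1+\dots+F^rc_r$, then $\cN(P)=\cN(I-FU)$, where $U$ has first column $(-c_1,\dots,-c_r)$, ones on the superdiagonal, and zeros elsewhere. The coefficient of $T^r$ is a unit if $c_r$ is. In particular, $\cN(Q)\neq0$ for every non-zero $Q\in\F_q[F^{\pm1}]$.

{\rm(ii)} Let $E$ and $M$ be square matrices over $\F_p$ and $\F_q$ respectively. If $Mx=Ex^\tau$ has finitely many solutions over $\overline\F_p$, then $\cN(E-FM)\neq0$.
\end{lemma}

\begin{proof}
(i) Add to the first row of $I-FU$ the row $i$ multiplied by $F^{i-1}$, for each $i\geq2$. The first row becomes $(P,0,\dots,0)$, and the complementary block is unitriangular. Moreover $\det U=\pm c_r$. A non-zero $Q$ is a unit times such a $P$.

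(ii) If the determinant vanishes, there is a non-zero finitely supported sequence of vectors with $Ex_{t+1}=M^{\tau^t}x_t$. The vectors $\sum_t(\xi x_t)^{\tau^{-t}}$, for $\xi\in\overline\F_p$, then give infinitely many solutions.
\end{proof}

\section{Minimal pairs and their supports}\label{s2}

From now on $\mu=(p-1)\lambda$. The \emph{cost} of a pair is $w(S,\sigma)-\mu\#S$. It is at least
\begin{equation}\label{hodge}
(p-1)\sum_{i\in S}\big(|i|/d-\lambda\big).
\end{equation}
So the minimal cost $g(\lambda)$ exists, and finitely many pairs attain it. We call them \emph{minimal}. The empty pair is allowed.

\begin{definition}\label{matrices}
The \emph{minimal support} $\Sigma_\lambda$ is the union of the sets $S$ of the minimal pairs. It indexes the matrices $E_\lambda$ and $M_\lambda$. The $i$-th diagonal entry of $E_\lambda$ is $0$ if $i\in S$ for every minimal pair, and $1$ otherwise. The $(i,j)$ entry of $M_\lambda$ is $H_{pi-j}$ if $\sigma(i)=j$ for some minimal pair, and $0$ otherwise.
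\end{definition}

Let $X\supset\Sigma_\lambda$ be finite, and form a bipartite graph on two copies of $X$. It has an \emph{idle} edge $(i,i)$ of cost $0$ for each $i$. It also has an \emph{active} edge $(i,j)$ of cost $w(pi-j)-\mu$ whenever this is finite. Its perfect matchings are the pairs with $S\subset X$. An edge is \emph{minimal} if it belongs to a minimal matching.

\begin{lemma}\label{konig}
An $m$-regular multiset of edges has cost at least $mg(\lambda)$, with equality if and only if all its edges are minimal.
\end{lemma}

\begin{proof}
By K\"onig's theorem, the multiset is a sum of $m$ perfect matchings. This gives the inequality, and shows that equality forces all edges to be minimal. Conversely, a multiset of minimal edges is contained in a sum of $m'$ minimal matchings for some $m'$. Its complement there is $(m'-m)$-regular, hence costs at least $(m'-m)g(\lambda)$. So the multiset costs at most $mg(\lambda)$.
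\end{proof}

\begin{remark}\label{first}
Let $(i_0,\dots,i_{l-1})$ be a cycle of $\sigma$, and let $r^{(t)}\in\N^D$ realize $w(pi_t-i_{t+1})$. Then $U=\sum_tp^{l-1-t}r^{(t)}$ satisfies $\sum U_uu=(p^l-1)i_0$. The sum of the base $p$ digits of $U$ is at most $\sum|r^{(t)}|$, strictly so if some $r^{(t)}_u\geq p$. It is at least $l(p-1)\delta$ by \cite[Lemma 2.4]{bl}.

Hence the cycles of weight $l(p-1)\delta$ are the supports of the minimal irreducible solutions of \cite{bl}, and the $r^{(t)}$ are their digits. It follows that $g(\delta)=0$, that $E_\delta=I$, and that $M_\delta$ is the reduction of Blache's matrix. With \cite[Lemma 2.6]{bl}, Theorem \ref{explicit} for $\lambda=\delta$ becomes \cite[Theorem 1]{bl}. The sign $(-1)^{m(n-\#J)}$, which comes from $\pi^{p-1}=-p$, is omitted there.
\end{remark}

\section{Congruences}\label{s3}

\subsection{The explicit congruence}

\begin{proof}[Proof of Theorem \ref{explicit}]
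The series $C(f;\pi^{-m\mu}T)$ is the limit of the polynomials $\cN(I-\pi^{-\mu}FB[X])$, where $B[X]$ is the restriction of $B$ to a finite set $X\supset\Sigma_\lambda$. Expand this determinant, which is indexed by $X\times\Z/m\Z$. When $m=1$, also split each diagonal entry into its two summands.

Each factor of a term is either a $1$, which we record as an idle edge, or an element $-\pi^{-\mu}b_{pi-j}^{\tau^t}$, possibly multiplied by $T$, which we record as the active edge $(i,j)$. A term thus gives an $m$-regular multiset of edges, and its valuation is at least the cost of this multiset.

Divide by $\pi^{mg(\lambda)}$ and apply Lemma \ref{konig}. Every term becomes integral. A term containing a non-minimal edge reduces to zero. Any other term reduces to the same product with $H_{pi-j}$ in place of $\pi^{-\mu}b_{pi-j}$. These are exactly the terms of $\cN(E_\lambda-FM_\lambda)$, and the first congruence follows. The second follows from \eqref{trace} and $q=(-\pi^{p-1})^m$.
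\end{proof}

\begin{proposition}\label{binomial}
Let $D=\{7,13\}$, $p\equiv2\bmod13$ and $p>73$. Then $\Pi$ has a vertex of abscissa $2$, and for no $f$ does the Newton polygon of $C(f;T)$ pass through it.
\end{proposition}

\begin{proof}
Write $p=13k+2$. The shortest representations of the $pi-j$ with $i,j\leq2$ are
\begin{align*}
p-1&=13(k-1)+7\cdot2,&p-2&=13k,\\
2p-1&=13(2k-3)+7\cdot6,&2p-2&=13(2k-2)+7\cdot4.
\end{align*}
Take $\lambda=5/26$. Both permutations of $\{1,2\}$ have weight $3k+3$, and their cost exceeds \eqref{hodge} by $36/13$. For any other set $S$, the bound \eqref{hodge} is larger by at least $(p-1)/26>36/13$. So these two pairs are the minimal ones, and $E_\lambda=0$. Now $\det M_\lambda$ is $a_7^6a_{13}^{3k-3}$ times the reduction of
$$\frac1{2!\,4!\,(k-1)!\,(2k-2)!}-\frac1{6!\,k!\,(2k-3)!}=\frac p{720\,k!\,(2k-2)!},$$
which is zero. Hence $\Delta_\lambda=0$.
\end{proof}

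After removal of the slope $0$ of the torus, the polygon conjectured in \cite{zha} for $x^{13}+ax^7$ and the trivial twist passes through this vertex $(2,(3k+3)/(p-1))$. So that conjecture fails.

\subsection{The congruence to arbitrary precision}
Fix $\lambda$ and $e$. Let $\varpi=\pi^{1/b}$, a uniformizer of $\cO$; a bar denotes reduction modulo $\varpi$. We view $f$ as a point of the affine space with coordinates $a_u$. A function of $(q,f)$ is \emph{of Manin type} if it is congruent modulo $p^e$ to a quotient as in Theorem \ref{all}. Such functions form a group.

Let $Z$ be a closed subvariety over $\F_p$ of this affine space, and let $h$ be a polynomial with integer coefficients. Let $R$ be the perfection of the coordinate ring of $Z_h=Z\cap\{h\neq0\}$. Put $\tilde R=W(R)\otimes_{\Z_p}\cO$ and $\cA=\tilde R[F^{\pm1}]$. A square matrix $P$ over $\cA$ can be specialized at $f\in Z_h(\F_q)$, and we write $\cN_f(P)$ for the resulting determinant.

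\begin{lemma}\label{glue}
Let $U$ be a square matrix over $\tilde R$. The function equal to $\cN_f(I-FU)$ on $Z_h$, and to $1$ elsewhere, is of Manin type.
\end{lemma}

\begin{proof}
The function does not change if $U$ is replaced by $U^\tau$. So we may assume that, modulo $p^e$, the entries of $U$ are $\cO$-linear combinations of Teichm\"uller elements $[y]^{p^e}$, with $y$ regular on $Z_h$. If $\tilde y\in\Z[\Gamma,1/h]$ lifts $y$, then $[y(f)]^{p^e}\equiv\tilde y(\Gamma)^{p^e}\bmod p^e$. Thus we may take the entries of $U$ in $\cO[\Gamma,1/h]$.

Multiply $U$ by $h^{(p-1)p^s}$, with $s$ large. The entries become polynomials divisible by $h^e$, so the determinant is $1$ modulo $p^e$ where $h(f)=0$. Elsewhere $T$ is multiplied by the $(p-1)p^s$-th power of the norm of $h(\Gamma)$, which is $1$ modulo $p^e$. We get a function $\Lambda$ of Manin type that is correct on $Z$.

Let $h'$ be an equation of $Z$. The same multiplication gives a function $\Lambda'$ of Manin type, equal to $\Lambda$ where $h'\neq0$ and to $1$ elsewhere. Replace $\Lambda$ by $\Lambda/\Lambda'$, and repeat for each equation of $Z$.
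\end{proof}

The first step of the next proof is Murota's combinatorial relaxation \cite{mu}; see \cite{ok} for skew fields.

\begin{lemma}\label{elim}
Let $Z$ be irreducible and $h=1$. There are $P,Q\in\cA$ with $\bar P,\bar Q\neq0$, and an integer $s$, such that for all $f\in Z(\F_q)$ the series $\varpi^{ms}C(f;\pi^{-m\mu}T)$ satisfies
$$\cN_f(Q)\,\varpi^{ms}C(f;\pi^{-m\mu}T)\equiv\pm\cN_f(P)\mod p^e.$$
\end{lemma}

\begin{proof}
Multiply finitely many rows of $I-\pi^{-\mu}FB'$ by powers of $\varpi$, of total exponent $s_0$, so as to get a matrix $\cP$ over $\cA$. Each row of $\cP$ has finite support, and the rows of $\cP-I$ tend to zero. For such a matrix, $\cN_f$ is defined as a limit over finite principal submatrices, and it is integral. Here
$$\cN_f(\cP)=\varpi^{ms_0}C(f;\pi^{-m\mu}T).$$
An \emph{operation} replaces a row $\cP_i$ by a finite sum $\sum_jQ_j\cP_j$ with $\bar Q_i\neq0$. It multiplies $\cN_f(\cP)$ by $\cN_f(Q_i)$.

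If the rows of $\bar\cP$ are left linearly dependent over $\bar\cA$, an operation makes one row divisible by $\varpi$, and we divide it by $\varpi$. This can happen at most $s_0$ times. Otherwise, after $s_0+1$ steps, choose $f$ at which none of the $\bar Q_i$ used vanishes. By Lemma \ref{norm} (i), each $\cN_f(Q_i)$ has Gauss norm $1$. So $\varpi^{-m}C(f;\pi^{-m\mu}T)$ would be integral, whereas $C(f;0)=1$. We may therefore assume that the rows of $\bar\cP$ are independent.

Choose a finite set $X$ outside which the rows of $\cP$ agree with those of $I$ modulo $p^e$. Then $\cN_f(\cP)\equiv\cN_f(\cP[X])$, and $\bar\cP[X]$ has independent rows. Since $\bar\cA=R[F^{\pm1}]$ is an Ore domain, operations and a permutation of the rows make $\bar\cP[X]$ diagonal, with non-zero diagonal entries.

Suppose that the off-diagonal entries are divisible by $\varpi^t$, with $t\geq1$, and that the $(i,j)$ entry is $\varpi^tY$. Choose $Q_1,Q_2$ with $\bar Q_1\neq0$ and $\bar Q_1\bar Y=\bar Q_2\bar\cP_{jj}$. Replace $\cP_i$ by $Q_1\cP_i-\varpi^tQ_2\cP_j$. This clears the entry modulo $\varpi^{t+1}$, and preserves the entries already cleared. After finitely many operations, $\cP[X]$ is diagonal modulo $p^e$. Take for $P$ the product of its diagonal entries, and for $Q$ the product of the multipliers of all the operations.
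\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By \eqref{trace}, it suffices to show that the normalized slope factors $C_\lambda$ of $C$ are of Manin type. The signs $(-1)^{m(n-r)}$ are obtained by changing the signs of the matrices. By noetherian induction and Lemma \ref{glue}, it suffices to write $C_\lambda$ modulo $p^e$ as $\cN_f(I-FU_+)/\cN_f(I-FU_-)$ on some non-empty $Z_h$, for each irreducible $Z$.

Take $P,Q$ from Lemma \ref{elim}, and choose $h$ so that the extreme coefficients of $\bar P$ and $\bar Q$ become invertible. We claim that $P\equiv P_1P_0\bmod p^e$, where $P_1$ is invertible modulo $p^e$ and $P_0=1+Fc_1+\dots+F^rc_r$ has an invertible leading coefficient. This is clear modulo $\varpi$. Suppose $P_1^{-1}P=P_0+\varpi^tY$. Division gives $\bar Y=\bar Y_1\bar P_0+\bar Y_0$, with $Y_0$ a combination of $F,\dots,F^r$. Replacing $P_1$ by $P_1(1+\varpi^tY_1)$ and $P_0$ by $P_0+\varpi^tY_0$ gains one power of $\varpi$, which proves the claim. Define $Q_0$ in the same way.

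For $f\in Z_h(\F_q)$, the entire function $\varpi^{ms}C(f;\pi^{-m\mu}T)$ has Gauss norm $1$. By its factorization according to slopes, it equals $C_\lambda$ times a unit of the ring of Laurent polynomials modulo $p^e$. Hence $\cN_f(Q_0)C_\lambda$ and $\cN_f(P_0)$ generate the same ideal of that ring.

Both are polynomials with constant term $1$ and invertible leading coefficient. Such a polynomial is the reversed characteristic polynomial of $T^{-1}$ on the quotient ring, so they are equal. Lemma \ref{norm} (i) now gives $U_+$ and $U_-$.
\end{proof}

\section{Polynomials of degree $d$}\label{s4}

In this section $D=\{u:0<|u|\leq d\}$ and $p>2d$. Congruences between degrees are modulo $d$. We reduce Theorem \ref{complete} to a rank condition on complex periods, check that condition at one special point, and transport it by monodromy.

Over any field, put $\Omega=(x_1\cdots x_n)$, an ideal of the polynomial ring, and $\Omega^{(\alpha)}=x_\alpha^{-1}\Omega$. We write $f_d$ for the part of degree $d$ of $f$.

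\subsection{The polygon}
Put
$$\phi_k(l)=\lceil(l-k)/d\rceil,\qquad\mu_l^-=\lfloor(p-1)l/d\rfloor,\qquad\mu_l^+=\lceil(p-1)l/d\rceil.$$
We have $\mu_l^+<\mu_{l+1}^-$, and $\phi_{k-1}-\phi_k$ is the indicator function of the class of $k$. Outside a discrete set, each $\mu>0$ falls into one of two cases.
\begin{itemize}
\item[(A)] $\mu_k^+<\mu<\mu_{k+1}^-$. We put $\phi=\phi_k$.
\item[(B)] $pk\not\equiv k$, and $\mu=\mu_k^-+s$ with $0<s<1$. We put $\phi=s\phi_k+(1-s)\phi_{k-1}$.
\end{itemize}
In both cases $w(pi-j)\geq\phi(p|i|)-\phi(|j|)$, and $\theta(l)=\phi(pl)-\phi(l)$ lies in $[\mu_l^-,\mu_l^+]$. So $\theta(l)<\mu$ for $l<k$, and $\theta(l)>\mu$ for $l>k$. We have $\theta(k)<\mu$ in case (A), and $\theta(k)=\mu$ in case (B). Therefore
$$g(\lambda)\geq\tilde g(\mu):=\sum_{i\in\N_{>0}^n,\ |i|\leq k}\big(\theta(|i|)-\mu\big).$$
Multiply the $(i,j)$ entry of $I-\pi^{-\mu}FB$ by $\pi^{\phi(|j|)-\phi(|i|)}$, then each row with $|i|\leq k$ by $\pi^{\mu-\theta(|i|)}$. The matrix becomes integral, and its other rows reduce to rows of $I$. This gives
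\begin{equation}\label{scaled}
\pi^{-m\tilde g(\mu)}C(f;\pi^{-m\mu}T)\equiv\cN(E^{(k)}-FM^{(k)}),
\end{equation}
where $E^{(k)}$ and $M^{(k)}$ act on $\Omega_{\leq k}$. The map $E^{(k)}$ is zero in case (A), and is the projection on degree $k$ in case (B).

To describe $M^{(k)}$, let $\epsilon(x^j)\in[0,d-1]$ be the residue of $k-|j|$, and put $\iota(x^j)=z^{\epsilon(x^j)}x^j$. Let $\Psi(\sum c_vx^v)=\sum c_{pv}x^v$, and
$$\Theta=\prod_{u\in D}\AH(a_uz^{d-|u|}x^u).$$
In case (A), $M^{(k)}\omega$ is obtained from $\Psi(\Theta\,\iota\omega)$ by reducing modulo $z^d$, setting $z=1$, and discarding the degrees above $k$. Indeed, a term of index $r\in\N^D$ in the $(i,j)$ entry has $z$-exponent $d(|r|+\phi_k(|j|))+k-p|i|$. This is less than $d$ exactly when $|r|=\phi_k(p|i|)-\phi_k(|j|)$.

In case (B), one also deletes the entries with $|j|\equiv k$ and $p|i|\not\equiv k$. In other words, one passes to the graded map for the two-step filtration defined by the ideal $(z)$.

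Let $K$ be an algebraic closure of $\F_p(a_u:u\in D)$. We shall prove the following.

\begin{proposition}\label{onto}
For $p$ large in terms of $n$ and $d$, the additive map $\Phi_k(\omega)=M^{(k)}\omega-E^{(k)}\omega^\tau$ is surjective on $\Omega_{\leq k}$ over $K$, for all $k$ and in both cases.
\end{proposition}

\subsection{Reduction to the Jacobian ring}
Put $\eta_\alpha=x_\alpha\partial_\alpha f_d^\tau$ and $\cR=\Omega/\sum_\alpha\eta_\alpha\Omega^{(\alpha)}$, with projection $\pr$. The monomials $x^\kappa$ with $\kappa\in[1,d-1]^n$ form a basis of $\cR$, because they do so at the Fermat form $f^0=\sum x_\alpha^d$.

\begin{lemma}\label{jacobian}
Proposition \ref{onto} holds if $\pr\circ\Phi_k:\Omega_{\leq k}\to\cR_{\leq k}$ is surjective for $k\leq(n+1)d$, in each number of variables from $1$ to $n$.
\end{lemma}

\begin{proof}
For larger $k$, the restriction of $\pr\circ\Phi_k$ to $\Omega_{\leq k-d}$ is $\pr\circ\Phi_{k-d}$, since $\cR$ vanishes above degree $n(d-1)$. So the hypothesis holds for all $k$.

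The formulas above define $\Phi_k$ on all polynomials of degree at most $k$. Put
$$\nabla_\alpha=x_\alpha\partial_\alpha+\sum_uu_\alpha a_uz^{d-|u|}x^u,\qquad\hat\eta_\alpha=\sum_{t\geq0}\eta_\alpha^{p^t}.$$
We have $\Psi\circ x_\alpha\partial_\alpha=0$ in characteristic $p$, and $X\AH'(X)/\AH(X)=\sum_tX^{p^t}$. Since $p\geq d$, it follows that
$$\Psi(\Theta\,\nabla_\alpha\omega)\equiv-\hat\eta_\alpha\Psi(\Theta\omega)\mod z^d.$$
Through $\iota$, and after passing to the graded map in case (B), $\nabla_\alpha$ sends $\Omega^{(\alpha)}_{\leq k-d}$ to $\Omega_{\leq k}$. On the top degree it is multiplication by $x_\alpha\partial_\alpha f_d$. If $\xi^{p-1}=-1$, we get, in degrees at most $k$,
\begin{equation}\label{commute}
\Phi_k(\xi\nabla_\alpha\omega)=-\xi\,\hat\eta_\alpha\Phi_{k-d}(\omega).
\end{equation}

We argue by induction on $n$ and $k$; the cases $n=0$ and $k<0$ are trivial. The map $\Phi_{k-d}$ is surjective on $\Omega_{\leq k-d}$. It is also surjective on $(\Omega^{(\alpha)}/\Omega)_{\leq k-d}$, where it is the map attached to $f|_{x_\alpha=0}$. Hence it is surjective on $\Omega^{(\alpha)}_{\leq k-d}$. As $\hat\eta_\alpha/\eta_\alpha$ is an invertible power series, \eqref{commute} shows that the image of $\Phi_k$ contains the kernel of $\pr$.
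\end{proof}

\subsection{Periods and monodromy}
In this subsection we work over $\C$, and $p$ only enters through its class modulo $d$. For $f_d$ smooth, put
$$V=\Omega\Big/\sum_\alpha(x_\alpha\partial_\alpha+x_\alpha\partial_\alpha f_d)\Omega^{(\alpha)}=\bigoplus_{c\in\Z/d\Z}V_c,$$
graded by the degree modulo $d$.

We recall some classical facts \cite{gr,ka1}. The $V_c$ are flat bundles on the space of smooth forms. The bundle $V_0$ is the primitive middle cohomology of the hypersurface $f_d=0$. The other $V_c$ are the eigenspaces of the primitive middle cohomology of the cyclic cover $x_0^d+f_d=0$. The filtration by degree is the Hodge filtration. Its graded space is $\Omega/\sum x_\alpha\partial_\alpha f_d\,\Omega^{(\alpha)}$, which has dimension $h_l$ in degree $l$. Cup product gives flat perfect pairings between $V_c$ and $V_{-c}$. Near $f^0$, the flat trivialization has Taylor expansion $[\omega]\mapsto[\omega\exp(f_d-f^0)]$.

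Let $G$ be the Zariski closure of the monodromy group on $V$. If $2c\not\equiv0$, let $G_c=SL(V_c)$, acting dually on $V_{-c}$. If $2c\equiv0$, let $G_c$ be $Sp(V_c)$ or $SO(V_c)$ according to the pairing; the orthogonal case is $c\equiv nd/2$. Call $c$ \emph{mixed} if, for some $c'$ generating the same subgroup of $\Z/d\Z$, there are two degrees $l\equiv c'$ with $h_l\neq0$.

\begin{lemma}\label{mono}
The group $G$ contains the product of the $G_c$ over the mixed $c\in[0,d/2]$.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. We use the following results of Deligne \cite[4.4]{de2} and of Carlson and Toledo \cite[\S\S3, 6, 7]{ct}. The monodromy is generated by the meridians of the discriminant, which are all conjugate. A meridian acts on $V_c$ as a complex reflection or a transvection along a vanishing cycle, with determinant $\zeta_c=(-1)^{n-1}\zeta^c$, where $\zeta$ is a primitive $d$-th root of unity. If the vanishing cycles span $V_c$, then the monodromy on $V_c$ is irreducible, and either it is finite or its Zariski closure contains $G_c$.

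The diagonal symmetries of $f^0$ belong to the monodromy group and fix no non-zero vector. So the vanishing cycles do span. If $V_c$ has two Hodge types, it has two consecutive ones. Its invariant hermitian form, unique up to a scalar, is then indefinite, and the monodromy is infinite. By Galois conjugation it is infinite for all mixed $c$.

For the $c\in[0,d/2]$ with infinite monodromy, the Lie algebras of the $G_c$ are simple, because the orthogonal ones have $\dim V_c\geq6$. Suppose that the Lie algebra of $G$ is not their product. By Goursat's lemma, two of them are then linked by an isomorphism commuting with the adjoint action of a meridian. But this action has the set of eigenvalues $\{1,\zeta_c,\zeta_c^{-1}\}$, which determines $c$ up to sign.
\end{proof}

A \emph{good basis} of a fibre of $V$ is a monomial basis adapted to the filtration, with two further data. The first is an involution $b\mapsto b^*$, such that $b$ pairs only with $b^*$ and $\deg b^*=nd-\deg b$. The second is a permutation $\rho$ commuting with it, such that $\deg\rho b\equiv p\deg b$. At $f^0$ we use the $x^\kappa$, where $\rho$ multiplies $\kappa$ by $p$ modulo $d$.

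Given a good basis, let $U^k$ be the span of the $\rho b$ with $\deg b>k$. For fixed $k$, we say that $U^k$ is \emph{of type} (A). If $pk\not\equiv k$, a subspace $U$ is \emph{of type} (B) when $U^k\subset U\subset U^{k-1}$ and $\dim U^{k-1}/U=t_k$.

\begin{lemma}\label{orbit}
Two subspaces of the same type, coming from two good bases and transported to the same fibre, are conjugate under $G$.
\end{lemma}

\begin{proof}
Such a subspace $U$ is graded, and the dimensions of the $U_c$ depend only on its type. The codimension of $U_c$ is a partial sum of the $h_l$ over a class $c'$ that generates the same subgroup as $c$. For type (B) and $c=pk$, this follows from the definition of $t_k$. So $U_c$ is $0$ or $V_c$ unless $c$ is mixed.

We have $(U^k)^\perp=U^{nd-k-1}$, and $2k\neq nd$ for type (B). Hence one of $U$ and $U^\perp$ contains the other. If $2c\not\equiv0$, the subspaces $U_c$ and $U_{-c}^\perp$ therefore form a flag in $V_c$, and $SL(V_c)$ is transitive on flags with given dimensions. If $2c\equiv0$, then $U_c$ is isotropic or coisotropic, and Witt's theorem applies. In the orthogonal case $2\dim U_c\neq\dim V_c$, because $h_{nd/2}\neq0$, so $SO(V_c)$ suffices. We conclude by Lemma \ref{mono}.
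\end{proof}

Define $P_k:\Omega_{\leq k}\to V$ by sending $\omega$ to the class of
$$\iota\omega\cdot\exp\Big(\sum_{|u|<d}a_uz^{d-|u|}x^u\Big),$$
reduced modulo $z^d$ and then evaluated at $z=1$. In $\Omega$, in $V$ and in their graded subspaces, a prime denotes the part of degree congruent to $k$, and a double prime denotes the sum of the other parts. The map $P_k$ sends $\Omega''_{\leq k}$ to $V''$. Its component $\Omega'_{\leq k}\to V'$ is $\omega\mapsto[\omega]$.

\begin{proposition}\label{periods}
Use the flat trivialization and the good basis at $f^0$. Each of the following statements holds for generic $f$ near $f^0$. In {\rm(ii)} and {\rm(iii)} we assume $pk\not\equiv k$; then $0\leq t_k\leq h_k$.
\begin{itemize}
\item[(i)] $P_k$ maps $\Omega_{\leq k}$ onto $V/U^k$.
\item[(ii)] For any given $U$ of type {\rm(B)}, $P_k$ maps $\Omega''_{\leq k}$ onto $V''/U''$.
\item[(iii)] The image of $\Omega'_{<k}$ in $V'/(U^k)'$ has codimension at most $t_k$.
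\end{itemize}
\end{proposition}

\begin{proof}
On the universal cover of the space of $f$ with $f_d$ smooth, $P_k$ is a holomorphic matrix. The subspaces $U$ for which a rank condition fails at every point form a Zariski closed set. This set is stable under monodromy, hence under $G$. By Lemma \ref{orbit}, it is therefore enough to check (i) and (ii) for one polynomial, one good basis and one subspace.

\emph{The special point.} Group the variables in blocks $(X,Y)=(x_{2r-1},x_{2r})$. Let $f_d$ be the sum of the forms $X^d+XY^{d-1}$, plus $x_n^d$ if $n$ is odd. For one block, a basis consists of $XY^{d-1}$ and the $X^jY^l$ with $1\leq j\leq d$ and $1\leq l\leq d-2$. The defining relations of $V$ give
\begin{equation}\label{relation}
d\,[X^{j+d}Y^l]=-\Big(j-\frac l{d-1}\Big)[X^jY^l]\qquad(j\geq1).
\end{equation}
The diagonal symmetries of the block act on this basis by distinct characters. Hence $XY^{d-1}$ pairs only with itself, and $X^jY^l$ pairs only with $X^{d+1-j}Y^{d-1-l}$. For an unpaired variable $X=x_n$ we use the $X^j$ with $1\leq j\leq d-1$, and \eqref{relation} holds with $l=0$. The products of these monomials form a basis of $V$.

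We split this basis into \emph{strings}. Given a basis monomial, take the first block in which it differs from $XY^{d-1}$, and let $j$ vary there. This gives a string of $d$ consecutive degrees. The remaining monomials form one more string. It consists of one element of degree $nd/2$ if $n$ is even, and of $d-1$ consecutive degrees not divisible by $d$ if $n$ is odd.

Let $\rho$ preserve each string and multiply the degree by $p$ modulo $d$. The involution sends strings to strings, so the basis is good. Suppose $pk\not\equiv k$, and count string by string. We find that $t_k$ is the number of elements $b$ of degree $k$ whose string contains a degree $l<k$ with $pl\equiv k$. Thus $0\leq t_k\leq h_k$. We take for $U$ the span of the basis of $U^{k-1}$ with these $\rho b$ removed.

\emph{The minors.} Put $f=f_d+\sum_r\sum_{t=1}^{d-1}s_{r,t}\,x_{2r-1}^{d-t}$, and restrict $P_k$ to the basis monomials. In (i) and in (ii), each string then supplies as many rows as columns. We show that the determinant is a non-zero polynomial in the $s_{r,t}$.

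The matrix is block diagonal according to the exponents of the variables $x_{2r}$. In one such diagonal block, all strings use the same variable $x_{2r-1}$. Setting $s_{r',t}=0$ for $r'\neq r$ splits this block into strings.

Within a string, consider the entry in column $b$ and row $b'$. It is $0$ if $\epsilon(b')<\epsilon(b)$, and $1$ if $b'=b$. Otherwise it has no constant term, and by \eqref{relation} its linear part is a non-zero multiple of $s_{r,\epsilon(b')-\epsilon(b)}$. Let $\mathcal X$ and $\mathcal Y$ be the sets of rows and columns. The set $\mathcal Y$ is an initial segment for the order given by $\epsilon$, once the element with $\epsilon=0$ has been discarded in (ii).

The lowest degree part of the minor is, up to sign, the determinant of the linear parts on $(\mathcal X\setminus\mathcal Y)\times(\mathcal Y\setminus\mathcal X)$. All these entries are non-zero. The variable of largest index occurs in just one of them, and its cofactor is a determinant of the same kind. By induction the minor is non-zero. This proves (i) and (ii).

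For (iii), the image of $\Omega'_{<k}$ in $V'$ has dimension $\nu=\sum_{l<k,\,l\equiv k}h_l$, and $(U^k)'$ has codimension $\nu+t_k$. There is nothing to prove if $\nu$ is $0$ or $\dim V'$. Otherwise $k$ is mixed, and some element of $SL(V')\subset G$ moves $(U^k)'$ to a subspace meeting this image trivially.
\end{proof}

\subsection{The generic Newton polygon}
Comparisons of Dwork's matrix with a series in characteristic zero, depending only on $p\bmod d$, are also used in \cite{zhu,re3}.

\begin{proof}[Proof of Proposition \ref{onto}]
By Lemma \ref{jacobian}, we may fix $k$ and the class of $p$ modulo $d$, and consider $\pr\circ\Phi_k$. Write $f=f^0+\sum y_ux^u$. Let $(\Lambda,\mathfrak m)$ be the local ring of $\F_p[y]$ at the origin, and $\Lambda^p$ its subring of $p$-th powers. The matrix of $\pr$ has its entries in $\Lambda^p$. Modulo $\mathfrak m^p$, it is the coordinate projection on the $x^\kappa$.

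Modulo $\mathfrak m^p$ and the $x_\alpha^{pd}$, we have $\Theta\equiv\exp(f^0)\exp(\sum y_uz^{d-|u|}x^u)$. For $v\in\N_{>0}^n$, let $\ell_\kappa(x^v)$ be the coefficient of $x^{p\kappa}$ in $x^v\exp(f^0)$. It vanishes unless $v\equiv p\kappa$, and it is a $p$-adic unit when $x^v=\rho x^\kappa$. Moreover
$$\ell_\kappa(x_\alpha^dx^v)=\frac{p\kappa_\alpha-v_\alpha}d\,\ell_\kappa(x^v)\equiv-\frac{v_\alpha}d\,\ell_\kappa(x^v)\mod p.$$
These are the relations defining $V$ at $f^0$. So $\ell_\kappa$ is, modulo $p$, a unit times the coordinate along $\rho x^\kappa$.

Identify $\cR_{\leq k}$ with the reduction of $V/U^k$ by means of these units. In case (A), the matrix $\pr\circ M^{(k)}$ modulo $\mathfrak m^p$ is then the reduction of the Taylor expansion of $P_k$, whose coefficients are rational. By Proposition \ref{periods} (i), some maximal minor has a non-zero Taylor coefficient. This coefficient survives for large $p$, which settles case (A).

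In case (B), let $\cR'$ and $\cR''$ be the parts of $\cR_{\leq k}$ corresponding to $V'$ and $V''$. Then $\cR_k\subset\cR''$. If $M'$ and $M''$ are the diagonal blocks of the matrix of case (A), we have
$$\pr\,\Phi_k(\omega'+\omega'')=\big(M'\omega',\ M''\omega''-\pr\,E^{(k)}\omega'^{\tau}\big).$$
The map $M'$ is onto by case (A). By Proposition \ref{periods} (iii), for large $p$ its restriction to $\Omega'_{<k}$ has corank at most $t_k$. So $E^{(k)}\ker M'$ has codimension at most $t_k$ in $\Omega_k$. Hence $\pr\big((E^{(k)}\ker M')^\tau\big)$ contains a subspace $W$ of codimension $t_k$ in $\cR_k$, defined over the fraction field of $\Lambda^p$. It remains to show that $M''$ maps onto $\cR''/W$.

This fails exactly when certain determinants vanish, and these are linear forms over $\Lambda$ in the Pl\"ucker coordinates of $W$. Consider the corresponding forms for $P_k$. By Proposition \ref{periods} (ii), their Taylor coefficients have no common zero on the complex Grassmannian. Finitely many of them already have no common zero, and this remains true modulo $p$ for large $p$.

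Expand the forms over $\Lambda$ in the basis of $\Lambda$ over $\Lambda^p$ formed by the monomials in $y$ with exponents less than $p$. Their components define a closed subscheme of the Grassmannian over $\Lambda^p$. We have just seen that its special fibre is empty. By properness its generic fibre is empty too. Since $W$ is defined over the fraction field of $\Lambda^p$, one of the determinants is non-zero at $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
A surjective additive endomorphism of an affine space has a finite kernel. By Proposition \ref{onto}, the kernel of $\Phi_k$ is thus finite for $f$ in a dense open set. There the right-hand side of \eqref{scaled} is non-zero, by Lemma \ref{norm} (ii). Comparing with Theorem \ref{explicit} gives $g(\lambda)=\tilde g(\mu)$ and $\Delta_\lambda\neq0$. The open set is the same throughout each interval (A) or (B), so the endpoints follow by continuity of the Gauss norm in $\mu$. The case $\lambda<0$ is trivial.

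Let $\nu_l$ be the number of $i\in\N_{>0}^n$ with $|i|=l$. For generic $f$, the number of slopes of $C(f;T)$ below $\lambda$ is $-\tilde g'(\mu)$. This equals $\sum_{l\leq k}\nu_l$ in case (A). In case (B) it equals
$$\sum_{l<k}\nu_l+\sum_{l<k,\ pl\equiv k}\nu_l-\sum_{l<k,\ l\equiv k}\nu_l.$$
So the slopes of $C$ are given by the rule of the theorem, with $(\nu_l)$ in place of $(h_l)$.

This rule is linear in the sequence, and shifting the sequence by $d$ adds $1$ to every slope. By \eqref{trace}, the slopes of $L(f;T)^{(-1)^{n+1}}$ are therefore given by the same rule, applied to the coefficients of
$$\sum_{J,r}(-1)^{n-r}\binom{\#J}rX^{d(n-r)}\Big(\frac X{1-X}\Big)^{\#J}=\Big(\frac{X(1-X^d)}{1-X}-X^d\Big)^n=\sum_kh_kX^k.$$
Finally, for $f_d$ smooth, $L(f;T)^{(-1)^{n+1}}$ is a polynomial with slopes in $[0,n]$ \cite[8.4--8.5]{de1}. So only finitely many open conditions are involved.
\end{proof}

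\end{document}
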